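\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\B{\mathbb B}
\def\E{\mathbb E}
\def\W{\mathbb W}
\def\X{\mathbb X}
\def\Y{\mathbb Y}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\rD{{\rm D}}
\def\rd{{\rm d}}
\newcommand{\pbar}{\bar\partial_{J,X}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of the scale Fredholm property in Hamiltonian Floer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

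\begin{abstract}
We give a short proof of Wehrheim's theorem that the filled section of Floer's equation near a broken trajectory is scale Fredholm, both with respect to a splitting and in the sense of Hofer-Wysocki-Zehnder. After an explicit change of trivialization the linearized operators converge in operator norm as the trajectory breaks, and both properties follow from this. The proof does not use the abstract implication between the two Fredholm notions. An appendix shows that this implication needs an additional hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The polyfold theory of Hofer, Wysocki and Zehnder \cite{hwzbook} describes compactified moduli spaces as zero sets of scale smooth sections. The differential of such a section need not be continuous in operator norm, and the implicit function theorem can fail \cite{FZW}. The nonlinear Fredholm notion of the theory therefore includes a contraction property, which has to be verified in each application.

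For Floer's equation near a once broken trajectory this was done by Wehrheim \cite[Thm.~5.4]{W}.\footnote{Numbers refer to the current arXiv version of \cite{W}.} She introduces a Fredholm property with respect to a splitting. She verifies it by expanding the linearized filled section into error terms, some of which stay large in operator norm and are controlled along sequences by cutting off on necks of intermediate length \cite[Lemmas 5.9--5.13]{W}. The contraction property is then obtained from an abstract theorem \cite[Thm.~4.5]{W}, whose proof constructs a trivialization by a compactness argument.

The purpose of this note is to replace both steps by one formula. Let $\Box_R$ be the total gluing map, consisting of pregluing and anti-pregluing with neck length $R=e^{1/r}$, and let $D_0$ be the linearized Floer operator at the breaking orbit. We compose the filled section with
$$
Q_r \;=\; D_0\,\Box_R^{-1}\,D_0^{-1}\,\Box_R .
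$$
This cancels the terms containing the derivative of the cutoff function exactly. The linearized operators then converge in operator norm as $r\to0$, and the classical argument for the contraction property applies. The comparison of glued and broken operators comes down to the three-term identity \eqref{eq:key}.

In \S\ref{s:calc} and \S\ref{s:lin} we collect elementary facts on families of operators and on linear Fredholm operators. In \S\ref{s:nonlin} we recall the two nonlinear Fredholm notions and deduce both from norm convergence. Wehrheim's theorem is stated and proven in \S\ref{s:Ham} as Theorem~\ref{main}. We include the scale smoothness and the nonlinear regularization property, and we obtain the contraction on every level, including the lowest one. No result of \cite{W} is used. Besides the chain rule of scale calculus we need only textbook facts, which are stated where they occur.

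Appendix~\ref{app} is independent of the main proof. It gives a counterexample to the abstract theorem \cite[Thm.~4.5]{W} as stated, and proves a corrected version. The missing hypothesis holds for Floer's equation.

Several ingredients are not new. The filled section is that of \cite{W}, where it is also pointed out that norm continuity would permit the classical argument, and where the invertibility of $D_0$ is already used on the neck. Total gluing, the scale smoothness of shifted cutoffs, uniform estimates for a model operator on glued and anti-glued cylinders, and the inversion of scale smooth families all go back to \cite{hwz:retract,hwz:gw}. Lemmas~\ref{lem:family}, \ref{lem:neck} and \ref{lem:P} are versions of these. Conjugation by Lipschitz weights is the method of Combes-Thomas \cite{CT}, and inverting a translation invariant operator on the neck is familiar from gluing theory, e.g.\ \cite[\S18]{KM}. What we have not found in the literature is the use of $Q_r$ as trivialization and the resulting norm convergence.

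\section{Some scale calculus for operator families}\label{s:calc}

We write $\X=(X_m)_{m\ge0}$ for an sc-Banach space. Thus the inclusions $X_{m+1}\subset X_m$ are compact, and $X_\infty=\bigcap_m X_m$ is dense in each level. We put $\X^1=(X_{m+1})_{m\ge0}$. A map $\Phi:\X\to\Y$ is sc$^0$ if it is continuous on each level. It is sc$^{k+1}$ if moreover it is differentiable from $X_1$ to $Y_0$, its differentials extend to $X_0$, and the tangent map $(x,h)\mapsto(\Phi(x),\rD\Phi(x)h)$ is sc$^k$ from $\X^1\times\X$ to $\Y^1\times\Y$. Compositions of sc$^k$ maps are sc$^k$ by the chain rule \cite[Thm.~2.16]{hwz1}. A map that is classically smooth on each level is sc$^\infty$, since its tangent map has the same property.

\begin{definition}
Linear operators $L_r:\X\to\Y$, $r\in\R$, bounded on each level, form a {\bf smooth family} if for all $m,j\ge0$ and $x\in X_{m+j}$ the curve $r\mapsto L_rx$ is of class $C^j$ in $Y_m$.
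\end{definition}

\begin{lemma}\label{lem:family}
For a smooth family, $(r,x)\mapsto L_rx$ is sc$^\infty$. If on each level the $L_r$ have uniformly bounded inverses, then $(r,y)\mapsto L_r^{-1}y$ is sc$^\infty$ as well.
\end{lemma}

\begin{proof}
By the uniform boundedness principle, $\|L_r\|$ is locally bounded on each level, so the first map is sc$^0$. By the same principle, $\dot L_rx:=\partial_r(L_rx)$ is a smooth family $\X^1\to\Y$. For $x,h\in X_1$ we have in $Y_0$
$$
L_{r+\rho}(x+h)-L_rx-L_rh-\rho\dot L_rx=\int_0^\rho\bigl((\dot L_{r+\lambda}-\dot L_r)x+\dot L_{r+\lambda}h\bigr)\,\rd\lambda=o\bigl(|\rho|+\|h\|_{X_1}\bigr).
$$
So the map is sc$^1$ with differential $(\rho,h)\mapsto L_rh+\rho\dot L_rx$. This step used the definition only for $j\le1$. By the formula for the differential, if all smooth families are sc$^k$ then they are sc$^{k+1}$.

The identity $L_{r'}^{-1}-L_r^{-1}=-L_{r'}^{-1}(L_{r'}-L_r)L_r^{-1}$ shows that $L_r^{-1}$ satisfies the definition for $j\le1$, with derivative $-L_r^{-1}\dot L_rL_r^{-1}$. Hence the second map is sc$^1$ with differential $(\rho,h)\mapsto L_r^{-1}(h-\rho\dot L_rL_r^{-1}y)$. The chain rule and induction finish the proof.
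\end{proof}

\section{Fredholm property and regularity for linear operators}\label{s:lin}

\begin{definition}[{\cite[Def.~3.1]{W}}]
A linear map $T:\X\to\Y$ that is bounded on each level is {\bf sc-Fredholm} if it is Fredholm on level $0$, and if $x\in X_0$, $Tx\in Y_m$ implies $x\in X_m$ for every $m$.
\end{definition}

All our regularity statements come from the following well known comparison of indices. It shows in particular that an operator which is Fredholm of the same index on all levels is sc-Fredholm.

\begin{lemma}\label{lem:index}
Suppose that $T:X_m\to Y_m$ and its restriction $T':X_{m+1}\to Y_{m+1}$ are Fredholm of equal index. Then $x\in X_m$ and $Tx\in Y_{m+1}$ imply $x\in X_{m+1}$.
\end{lemma}

\begin{proof}
The map $\ker T'\to\ker T$ is injective, and $\coker T'\to\coker T$ is surjective since $Y_{m+1}$ is dense. As the indices agree, both maps are bijective. So $Tx=T'x'$ for some $x'\in X_{m+1}$, and $x-x'\in\ker T\subset X_{m+1}$.
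\end{proof}

\begin{lemma}\label{lem:split}
If $T$ is sc-Fredholm, then there are a splitting $\X=K\oplus\W$ with $K=\ker T\subset X_\infty$ and a finite dimensional subspace $K'\subset Y_\infty$ such that $K'\times\W\to\Y$, $(z,w)\mapsto z+Tw$ is an isomorphism on every level.
\end{lemma}

\begin{proof}
The kernel $K$ lies in $X_\infty$, so a bounded projection $p:X_0\to K$ is bounded on all levels. Put $W_m=(1-p)X_m$. By density we can choose a complement $K'\subset Y_\infty$ of $T(X_0)$. The stated map is bijective on level $0$, and hence on every level by the regularity property of $T$.
\end{proof}

\section{Fredholm property by a change of trivialization}\label{s:nonlin}

Let $\Phi:\R^d\times\X\to\Y$ be sc$^\infty$, and write $\rD_\X\Phi$ for its differential in the second variable. We call $\Phi$ {\bf regularizing as germ} if for each $m$ and all sufficiently small $(r,x)\in\R^d\times X_m$ the condition $\Phi(r,x)\in Y_{m+1}$ implies $x\in X_{m+1}$.

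\begin{definition}[\cite{hwzbook}, {\cite[Def.~4.1]{W}}]\label{def:hwz}
The map $\Phi$ is {\bf sc-Fredholm at $0$} if it is regularizing as germ and has a {\bf contraction germ normal form}
$$
g_e\bigl(\Phi(e)-\Phi(0)\bigr)=\bigl(A(v,w),\,w-B(v,w)\bigr),\qquad (v,w)=h(e).
$$
Here $h$ is an sc-diffeomorphism between neighbourhoods of $0$ in $\R^d\times\X$ and in some $\R^p\times\W$, with $h(0)=0$. The $g_e:Y_0\to\R^\ell\times W_0$ are linear bijections, and $(e,f)\mapsto g_ef$ is sc$^\infty$ both for the scales $\Y,\W$ and for $\Y^1,\W^1$.\footnote{In \cite{W} this map is only required to be sc$^n$ on neighbourhoods of $e=0$ that may shrink with $n$. We prove the stronger form.} Finally, for each $m$ and $\theta>0$ we require
$$
\|B(v,w_1)-B(v,w_2)\|_{W_m}\le\theta\,\|w_1-w_2\|_{W_m}
$$
whenever $|v|$, $\|w_1\|_{W_m}$, $\|w_2\|_{W_m}$ are sufficiently small.
\end{definition}

\begin{definition}[{\cite[Def.~4.3]{W}}]\label{def:split}
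The map $\Phi$ is {\bf sc-Fredholm at $0$ with respect to the splitting} $\R^d\times\X$ if the following hold for every $m$, where $L_r:=\rD_\X\Phi(r,0)$.
\begin{itemize}
\item[(i)] $\Phi$ is regularizing as germ.
\item[(ii-a)] On a neighbourhood of $0$ in $\R^d\times X_m$, the maps $\Phi(r,\cdot)$ are $C^1$ with values in $Y_m$. Moreover $\rD_\X\Phi(r,x)-\rD_\X\Phi(r,x')\to0$ in $\cL(X_m,Y_m)$ as $(r,x,x')\to0$.
\item[(ii-b)] If $r^\nu\to0$, $\|x^\nu\|_{X_m}<1$ and $L_{r^\nu}x^\nu\to0$ in $Y_m$, then $L_0x^\nu\to0$ in $Y_m$ along a subsequence.
\item[(iii)] $L_0$ is sc-Fredholm. For small $r$ the operator $L_r:X_0\to Y_0$ is Fredholm with the index of $L_0$, and $L_rx\in Y_1$ implies $x\in X_1$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop}
Let $\Phi:\R\times\X\to\Y$ be sc$^\infty$ and regularizing as germ. Assume that each $\Phi(r,\cdot)$ is $C^1$ on every level, and that $L_0$ is Fredholm of the same index on all levels. Let $Q_r$ be automorphisms of $\Y$ such that $(r,f)\mapsto Q_r^{\pm1}f$ are sc$^\infty$ and $\sup_r\|Q_r^{\pm1}\|<\infty$ on each level. Suppose that for every $m$
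\begin{equation}\label{eq:conv}
Q_r\,\rD_\X\Phi(r,x)\;\longrightarrow\;L_0\quad\text{in }\cL(X_m,Y_m)\qquad\text{as }(r,x)\to0\text{ in }\R\times X_m .
\end{equation}
Then $\Phi$ satisfies Definitions~\ref{def:hwz} and \ref{def:split}.
\end{proposition}

\begin{proof}
Condition (ii-a) follows from \eqref{eq:conv} and the bound on $Q_r^{-1}$. Condition (ii-b) holds because $L_0x^\nu=Q_{r^\nu}L_{r^\nu}x^\nu+o(1)$. For small $r$, \eqref{eq:conv} shows that $L_r$ is Fredholm with the index of $L_0$ on levels $0$ and $1$. So Lemma~\ref{lem:index} gives (iii).

For the normal form, apply Lemma~\ref{lem:split} to $L_0$, and let $g:\Y\to K'\times\W$ be the inverse of the isomorphism given there. Put $h(r,k+w)=((r,k),w)$ for $k\in K$, $w\in W_0$, and put $g_{(r,x)}=gQ_r$. These maps have the required smoothness. Since $gL_0w=(0,w)$, the resulting map $B$ satisfies
$$
\rD_\W B(r,k,w)=\pr_\W\, g\,\bigl(L_0-Q_r\rD_\X\Phi(r,k+w)\bigr)\big|_\W .
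$$
By \eqref{eq:conv} this tends to $0$ in $\cL(W_m)$ as $(r,k,w)\to0$ on level $m$. The mean value inequality gives the contraction estimate.
\end{proof}

\section{Fredholm property near a broken Floer trajectory}\label{s:Ham}

\subsection{The filled section}\label{ss:setup}

We use the setting of \cite[\S5]{W}. Let $H\in C^\infty(\C^n)$ have a critical point at $0$, let $J$ be a compatible almost complex structure, and let $X=J\nabla H$. Floer's operator on maps $u:\R\times S^1\to\C^n$ and its linearization at $u\equiv0$ are
$$
\pbar u=\partial_su+J(u)\partial_tu+\nabla H(u),\qquad D_0=\partial_s+\Lambda,\quad \Lambda=J(0)\partial_t+\rd(\nabla H)(0).
$$
We measure vectors with the metric at $0$, so that $\Lambda$ is self-adjoint on $L^2(S^1,\C^n)$. Nondegeneracy of the constant orbit means that $\Lambda$ is invertible. Let $\delta>0$ be the smallest absolute value of its eigenvalues.

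For a Lipschitz function $\phi(s)$ let $H^k_\phi$ be the Sobolev space on $\R\times S^1$ with norm $\sum_{|\alpha|\le k}\|e^{\phi}\partial^\alpha u\|_{L^2}$. For $w\in\R$ put $\cH^{k,w}=H^k_{w|s|}\times H^k_{w|s|}$. Differential operators act on pairs componentwise. Any weights $0\le\delta_0<\delta_1<\ldots<\delta$ define sc-Banach spaces $\B,\E$ with levels
$$
B_m=\cH^{m+2,\delta_m},\qquad E_m=\cH^{m+1,\delta_m},\qquad m\ge0 .
$$
These are the spaces of \cite[\S5.4]{W}, renumbered to start at $m=0$. A broken Floer trajectory $\gamma=(\gamma_1,\gamma_2)$ with all limits at $0$ lies in $B_\infty$ by exponential decay. We will use no other property of $\gamma$.

Put $R=e^{1/r}$ for $r>0$ and $R=\infty$ for $r\le0$. Fix a smooth $\beta:\R\to[0,1]$ with $\beta=1$ for $s\le-1$ and $\beta=0$ for $s\ge1$. For $r>0$ the {\bf total gluing} of a pair $\xi=(\xi_1,\xi_2)$ is
$$
\Box_R\,\xi=\begin{pmatrix}\oplus_R\,\xi\\ \ominus_R\,\xi\end{pmatrix}:=M\,T_R\,\xi,\qquad
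M=\begin{pmatrix}\beta&1-\beta\\ \beta-1&\beta\end{pmatrix},\qquad
T_R\,\xi=\begin{pmatrix}\xi_1(s+R,t)\\ \xi_2(s-R,t)\end{pmatrix}.
$$
Note that $\det M\ge\frac12$. The {\bf filled section} $\Phi:\R\times\B\to\E$ is
$$
\Phi(r,\xi)=\begin{cases}
\Box_R^{-1}\bigl(\pbar\oplus_R(\gamma+\xi),\;D_0\ominus_R\xi\bigr)&r>0,\\[2pt]
\pbar(\gamma+\xi)&r\le0 .
\end{cases}
$$
For $r\ge0$ this is the map of \cite[\S5.3]{W}. The extension to $r<0$ only spares us boundary conventions. Our coordinate changes fix $r$, so all conclusions restrict to $[0,\epsilon)\times\B$.

\begin{theorem}[Wehrheim]\label{main}
For every $\gamma\in B_\infty$ the filled section $\Phi$ is sc$^\infty$. It is sc-Fredholm at $0$, and it is sc-Fredholm at $0$ with respect to the splitting $\R\times\B$.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop}. The smoothness of $\Phi$ is Lemma~\ref{lem:smooth}, and $Q_r$ is provided by Lemma~\ref{lem:P}. Lemma~\ref{lem:final} verifies the remaining hypotheses.
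\end{proof}

Constants denoted by $C$ below are independent of $r$.

\subsection{Scale calculus on the neck}

The map $T_R$ is an isometry
\begin{equation}\label{eq:T}
T_R:\cH^{k,w}\longrightarrow H^k_{w|s+R|}\times H^k_{w|s-R|},
\end{equation}
and on any interval $|s|\le\ell$ the two weight functions differ by at most $2|w|\ell$.

A {\bf neck matrix} is a smooth function $a:\R\to\R^{2\times2}$ which is constant and diagonal near each end of $\R$. It defines operators on pairs by
$$
[a]_r=T_R^{-1}\,a\,T_R\quad(r>0),\qquad [a]_r=\diag\bigl(a_{11}(-\infty),a_{22}(+\infty)\bigr)\quad(r\le0).
$$

\begin{lemma}\label{lem:neck}
For $k\ge0$, $w\in\R$ and $\kappa>0$ we have
$$
\|[a]_r\|_{\cH^{k,w}\to\cH^{k,w}}\le C,\qquad \|[a]_r-[a]_0\|_{\cH^{k,w+\kappa}\to\cH^{k,w}}\le Ce^{-\kappa R}.
$$
Moreover, $[a]_r$ is a smooth family on $\B$ and on $\E$.
\end{lemma}

\begin{proof}
Let $a'$ be supported in $[-\ell,\ell]$. The first bound follows from \eqref{eq:T}, since the off-diagonal entries of $a$ vanish outside this interval. The second follows from the first, since both components of $([a]_r-[a]_0)\xi$ are supported in $|s|\ge R-\ell$. By density, these bounds and the strong continuity of translations make $r\mapsto[a]_r\xi$ continuous on each level.

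With $\sigma=\diag(1,-1)$ we have $\partial_RT_R=\sigma\partial_sT_R$. Hence, at the cost of one derivative,
$$
\partial_R[a]_r=[a\sigma-\sigma a]_r\,\partial_s-[\sigma a']_r\qquad(r>0).
$$
Both matrices on the right have compact support. So for $j\ge1$ the derivative $\partial_R^j[a]_r$ is a sum of terms $[\tilde a]_r\partial_s^i$ with $i\le j$ and $[\tilde a]_0=0$. From level $m+j$ to level $m$ these have norm $O(e^{-\kappa R})$, where $\kappa=\delta_{m+1}-\delta_m$. The $r$-derivatives of $R$ grow at most polynomially in $R$ as $r\downarrow0$. Thus for $\xi$ on level $m+j$, the $r$-derivatives of $[a]_r\xi$ of orders $1,\dots,j$ tend to $0$ on level $m$ as $r\downarrow0$. They therefore match those for $r\le0$.
\end{proof}

\subsection{The model operator and the trivialization}

\begin{lemma}\label{lem:D0}
If $|\phi'|\le w<\delta$, then $D_0:H^{k+1}_\phi\to H^k_\phi$ is an isomorphism. Its norm and that of its inverse are bounded in terms of $k$ and $w$, independently of $\phi$.
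\end{lemma}

\begin{proof}
Fourier transformation in $s$ turns $D_0$ into $i\zeta+\Lambda$, and $\|(i\zeta+\Lambda)v\|^2=\zeta^2\|v\|^2+\|\Lambda v\|^2$. So $D_0:H^1\to L^2$ is invertible, with $\|D_0^{-1}\|_{L^2\to L^2}\le1/\delta$. Hence
$$
e^\phi D_0e^{-\phi}=D_0-\phi'=(1-\phi'D_0^{-1})D_0
$$
is inverted by a Neumann series with ratio at most $w/\delta$. This is the case $k=0$. The general case follows by difference quotients, because $D_0$ commutes with translations.
\end{proof}

Let $P_r=\Box_R^{-1}D_0\Box_R$ for $r>0$ and $P_r=D_0$ for $r\le0$. Since $D_0M=MD_0+M'$, and $M'$ has compact support, we have for all $r$
\begin{equation}\label{eq:P}
P_r=D_0+[M^{-1}M']_r .
\end{equation}

\begin{lemma}\label{lem:P}
The operators $P_r:\B\to\E$ form a smooth family of isomorphisms, and $P_r^{\pm1}$ are uniformly bounded on each level. Consequently $Q_r:=D_0P_r^{-1}$ and $Q_r^{-1}$ are uniformly bounded on each level of $\E$, and $(r,f)\mapsto Q_r^{\pm1}f$ are sc$^\infty$.
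\end{lemma}

\begin{proof}
The matrix $M$ is the identity for $s\le-1$, and it exchanges the components up to sign for $s\ge1$. So by \eqref{eq:T},
$$
\Box_R:\cH^{k,w}\longrightarrow H^k_{\phi_+}\times H^k_{\phi_-},\qquad \phi_\pm(s)=w\,\bigl||s|\mp R\bigr|,
$$
is an isomorphism with $\|\Box_R^{\pm1}\|\le C$. Since $|\phi_\pm'|\le|w|$, Lemma~\ref{lem:D0} gives the uniform bounds. The smoothness statements follow from \eqref{eq:P} and Lemmas~\ref{lem:neck} and \ref{lem:family}.
\end{proof}

\subsection{The nonlinear term}

Write $\pbar u=D_0u+N(u)$. Then $N(u)=\cN(u)u$, where
$$
\cN(v)\eta=\bigl(J(v)-J(0)\bigr)\partial_t\eta+q(v)\eta
$$
for a smooth matrix valued function $q$ with $q(0)=0$. We use two standard facts on $\R\times S^1$, valid for $l\ge2$. Composition with a smooth function that vanishes at $0$ is a smooth map on $H^l$. Multiplication $H^l\times H^k_\phi\to H^k_\phi$ is bounded for $k\le l$. Since $\delta_m\ge0$, they show that
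\begin{equation}\label{eq:N}
\cN:B_m\longrightarrow\cL(B_j,E_j)\quad\text{is smooth for }j=m\text{ and }j=m+1 .
\end{equation}
In particular $N:B_m\to E_m$ is smooth.

Choose a smooth $\chi$ with $\chi=1$ for $s\le2$ and $\chi=0$ for $s\ge3$, and let $\check\chi(s)=\chi(-s)$. The neck matrices
$$
\mu=\frac1{\det M}\begin{pmatrix}\beta&0\\0&1-\beta\end{pmatrix},\qquad
c=\begin{pmatrix}\chi\beta&\chi(1-\beta)\\ \check\chi\beta&\check\chi(1-\beta)\end{pmatrix}
$$
satisfy $[\mu]_0=[c]_0=1$.

\begin{lemma}\label{lem:smooth}
For all $r\in\R$ we have
\begin{equation}\label{eq:Phi}
\Phi(r,\xi)=P_r\xi+[\mu]_r\bigl(D_0[c]_r\gamma+N(v)\bigr),\qquad v=[c]_r(\gamma+\xi).
\end{equation}
Hence $\Phi$ is sc$^\infty$, and each $\Phi(r,\cdot)$ is classically smooth on every level.
\end{lemma}

\begin{proof}
The formula is clear for $r\le0$. For $r>0$ the definition gives
$$
\Phi(r,\xi)=P_r\xi+\Box_R^{-1}(f,0),\qquad f=D_0\oplus_R\gamma+N\bigl(\oplus_R(\gamma+\xi)\bigr),
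$$
and $M^{-1}(f,0)=\mu\cdot(f,f)$. For any pair $u$ we have $cT_Ru=(\chi\oplus_Ru,\,\check\chi\oplus_Ru)$. Here $\chi=1$ near $\supp\beta$ and $\check\chi=1$ near $\supp(1-\beta)$. As $D_0$ and $N$ are local and translation invariant, \eqref{eq:Phi} follows. Smoothness follows from \eqref{eq:N}, Lemmas~\ref{lem:neck} and \ref{lem:family}, and the chain rule.
\end{proof}

\subsection{Convergence in operator norm}

Call an operator $V$ {\bf decaying} if it acts on each component by
$$
V\eta=\bigl(J(\gamma)-J(0)\bigr)\partial_t\eta+b\,\eta,
$$
where $b$ is a smooth matrix function all of whose derivatives, including $b$ itself, are $O(e^{-\delta_1|s|})$. By Sobolev embedding $\gamma$ has the same decay. So $\rd N(\gamma)$ and $\cN(\gamma)$ are decaying, and every decaying operator gains weight:
\begin{equation}\label{eq:gain}
V:\cH^{k+1,w}\longrightarrow\cH^{k,w+\kappa}\quad\text{is bounded for all }w\in\R\text{ and }\kappa\le\delta_1 .
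\end{equation}
We first recall the classical Fredholm property on the unglued cylinders.

\begin{lemma}\label{lem:classical}
If $V$ is decaying, then $D=D_0+V:B_m\to E_m$ is Fredholm of index $0$ for every $m$.
\end{lemma}

\begin{proof}
Let $\psi(s)$ be a compactly supported cutoff function that equals $1$ on a long interval $[-\ell,\ell]$. Then $V$ has small norm on sections supported in $\supp(1-\psi)$. Applying Lemma~\ref{lem:D0} to $(1-\psi)\eta$ and the interior elliptic estimate to $\psi\eta$ gives
$$
\|\eta\|_{B_m}\le C\bigl(\|D\eta\|_{E_m}+\|\eta\|_{H^{m+1}(\supp\psi\times S^1)}\bigr).
$$
The last term is compact by Rellich's theorem, so $D$ has finite dimensional kernel and closed range. The same holds with $(\gamma,b)$ replaced by $(\lambda\gamma,\lambda b)$ for $\lambda\in[0,1]$. The index is constant along a norm continuous path of semi-Fredholm operators \cite[Thm.~IV.5.17]{Kato}, and $D_0$ is invertible.
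\end{proof}

The next lemma is our only comparison between glued and broken operators.

\begin{lemma}\label{lem:key}
Let $V$ be decaying and $m\ge0$. There is $\kappa>0$ such that for all $V'\in\cL(B_m,E_m)$
$$
\bigl\|Q_r\bigl(P_r+[\mu]_rV'[c]_r\bigr)-(D_0+V)\bigr\|\le C\bigl(e^{-\kappa R}+\|V'-V\|\bigr),
$$
where both norms are those of $\cL(B_m,E_m)$.
\end{lemma}

\begin{proof}
Since $Q_r$, $[\mu]_r$, $[c]_r$ are uniformly bounded, we may assume $V'=V$. We have $Q_rP_r=D_0$, and $Q_r^{-1}=1+[M^{-1}M']_rD_0^{-1}$ by \eqref{eq:P}. So the operator to be estimated equals
\begin{equation}\label{eq:key}
Q_r\Bigl([\mu]_r\,V\,\bigl([c]_r-1\bigr)\;+\;\bigl([\mu]_r-1\bigr)\,V\;-\;[M^{-1}M']_r\,D_0^{-1}\,V\Bigr).
\end{equation}
Take $\kappa=\min\{\delta_1,\delta_{m+1}-\delta_m\}$. By Lemma~\ref{lem:neck}, each of $[c]_r-1$, $[\mu]_r-1$ and $[M^{-1}M']_r$ has norm $O(e^{-\kappa R})$ if we give up $\kappa$ in the weight. In each term $V$ makes up for this loss by \eqref{eq:gain}. In the last term $D_0^{-1}$ acts at the weight $\delta_m+\kappa<\delta$, where it is bounded by Lemma~\ref{lem:D0}.
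\end{proof}

\begin{lemma}\label{lem:final}
The operator $L_0=\rD_\B\Phi(0,0)$ is Fredholm of index $0$ on every level, the convergence \eqref{eq:conv} holds, and $\Phi$ is regularizing as germ.
\end{lemma}

\begin{proof}
Fix $m$. As $(r,\xi)\to0$ in $\R\times B_m$, we have $v=[c]_r(\gamma+\xi)\to\gamma$ in $B_m$. By \eqref{eq:Phi},
$$
\rD_\B\Phi(r,\xi)=P_r+[\mu]_r\,\rd N(v)\,[c]_r .
$$
So the first two claims are Lemmas~\ref{lem:classical} and \ref{lem:key} with $V=\rd N(\gamma)$ and $V'=\rd N(v)$.

For the last claim we write \eqref{eq:Phi} as $\Phi(r,\xi)=S\xi+f$, where
$$
S=P_r+[\mu]_r\,\cN(v)\,[c]_r,\qquad f=[\mu]_r\bigl(D_0+\cN(v)\bigr)[c]_r\gamma .
$$
Here $f\in E_{m+1}$ by \eqref{eq:N}, since $\gamma\in B_\infty$. By \eqref{eq:N} and Lemma~\ref{lem:key}, $Q_rS$ converges in norm to $D_0+\cN(\gamma)$ on both levels $m$ and $m+1$. By Lemma~\ref{lem:classical}, $S$ is therefore Fredholm of index $0$ on both levels once $(r,\xi)$ is small in $\R\times B_m$. If $\Phi(r,\xi)\in E_{m+1}$, then $S\xi\in E_{m+1}$, and Lemma~\ref{lem:index} gives $\xi\in B_{m+1}$.
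\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
The hypotheses of Proposition~\ref{prop} persist when low levels are discarded, and when $\B$ is replaced by an sc-subspace of finite codimension. So the theorem also holds with the slicing conditions that remove the $\R$-action. Deleting the variable $t$ throughout gives the proof for Morse trajectories.
\end{remark}

\appendix

\section{The implication between the two Fredholm notions}\label{app}

According to \cite[Thm.~4.5]{W}, Definition~\ref{def:split} implies Definition~\ref{def:hwz} once level $0$ is discarded. The proof needs the operators $L_r$ to be regularizing on all levels, whereas (iii) asks for this only between levels $0$ and $1$. The following example shows that the difference matters. Its use of a sliding cutoff is in the spirit of \cite{FZW}.

\begin{example}
Let $X_m$ consist of the real sequences $(x_n)_{n\ge1}$ with $(\lambda_{m,n}x_n)\in\ell^2$, where
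$$
\lambda_{0,n}=e^{-2\cdot n!},\qquad\lambda_{1,n}=e^{-n!},\qquad\lambda_{m,n}=2^{(m-2)n}\quad(m\ge2).
$$
Then $\lambda_{m,n}\le2^{-n}\lambda_{m+1,n}$ and $X_2=\ell^2$. Choose a smooth $\psi:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Let $\chi_r$ be multiplication by $1-\psi(n-R)$ for $r>0$, and let $\chi_r=0$ for $r\le0$. Define $\Phi:\R\times\X\to\X$ by
$$
\Phi(r,x)=x-\chi_r\Theta(x),\qquad\Theta(x)_1=0,\quad\Theta(x)_{n+1}=2\,\psi(x_1^2+\dots+x_n^2)\,x_n .
$$

\smallskip\noindent{\it Smoothness.}
The $\chi_r$ have norm at most $1$. They form a smooth family, because their $R$-derivatives are $O(2^{-R})$ from one level to the next lower one. The map $\Theta$ is smooth on $X_m$ for $m\ge2$, since the partial sums define a smooth map $\ell^2\to\ell^\infty$. It is also smooth from $X_0$ to $X_1$. Indeed, the $k$-th derivative of its $(n+1)$-st term has norm at most $C_k\lambda_{1,n+1}\lambda_{0,n}^{-k}$, which is summable in $n$. Hence $\Phi$ is sc$^\infty$ and satisfies (ii-a).

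\smallskip\noindent{\it The other conditions of Definition~\ref{def:split}.}
We have $L_r=1-\chi_r\rd\Theta(0)$, where $\rd\Theta(0)$ is twice the forward shift. This shift is bounded from $X_0$ to $X_1$, which gives (iii). On levels $0$ and $1$ we have $L_r\to1$ in norm, which gives (ii-b) there. If $r>0$, $x\in\ell^2$ and $f=L_rx$, then
$$
x_n=f_n\quad(n\le R+1),\qquad x_n=-\textstyle\sum_{j\ge1}2^{-j}f_{n+j}\quad(n\ge R+1).
$$
So $\|x\|_{X_m}\le2\|f\|_{X_m}$ for all $m\ge2$. This gives (ii-b) for $m\ge2$. It also gives (i) for $m\ge2$, because $\Phi(r,x)=L_rx$ when $\|x\|_{\ell^2}\le1$. Finally, $\Theta(x)\in\ell^2$ for every sequence $x$, which gives (i) for $m=0,1$.

\smallskip\noindent{\it There is no normal form on the levels $m\ge1$.}
Suppose there is one, with $(e,f)\mapsto g_ef$ merely sc$^1$ near $e=0$. The sequence $x=(2^n)$ lies in $X_1\setminus X_2$, and $L_rx$ has finite support for every $r>0$. Linearize the normal form at the smooth point $e=(r,0)$, where $\Phi$ vanishes. For $(\rho,\omega)=\rD h(e)(0,x)\in\R^p\times W_1$ we obtain
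$$
\bigl(1-\rD_\W B(h(e))\bigr)\omega=\rD_{\R^p}B(h(e))\rho+\pr_\W g_eL_rx\;\in\;W_2 .
$$
For small $r$ the contraction property bounds $\rD_\W B(h(e))$ by $\frac12$ on both $W_1$ and $W_2$. Hence $\omega\in W_2$, and so $x\in X_2$. This is a contradiction.
\end{example}

With the missing hypothesis, the argument of \cite{W} works and can be shortened as follows. Here smoothness is meant in the sense of sc-germs \cite{hwzbook}, so the neighbourhood of $0$ may shrink with the level.

\begin{proposition}
Let $\Phi$ satisfy Definition~\ref{def:split}. Assume that for each $m$ and all sufficiently small $r$, the conditions $x\in X_m$ and $L_rx\in Y_{m+1}$ imply $x\in X_{m+1}$. Then on the levels $m\ge1$ the map $\Phi$ has a contraction germ normal form by sc-smooth germs.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:split} to $L_0$, and put $\Gamma_r(z,w)=z+L_rw$ on $K'\times\W$. This is a smooth family since $\Phi$ is sc$^\infty$. We claim that on each level $m\ge1$ it is uniformly bounded below for small $r$.

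Otherwise $\Gamma_{r^\nu}(z^\nu,w^\nu)\to0$ for some $r^\nu\to0$ and unit vectors $(z^\nu,w^\nu)$. A subsequence converges on level $m-1$, and its limit lies in $\ker\Gamma_0=0$. So $z^\nu\to0$, and hence $L_{r^\nu}w^\nu\to0$ on level $m$. Now (ii-b) gives $L_0w^\nu\to0$, and thus $w^\nu\to0$, along a further subsequence. This contradiction proves the claim.

By (iii), $\Gamma_r$ has index $0$ on level $0$, and its kernel lies on level $1$. So for small $r$ it is bijective on level $0$, and then on any given level by the added hypothesis. The proof of Lemma~\ref{lem:family} applies equally to $r\in\R^d$ and involves only finitely many levels at each step. It shows that $g_r=\Gamma_r^{-1}$ is an sc-smooth germ. With $h$ as in Proposition~\ref{prop},
$$
\rD_\W B(r,k,w)=\pr_\W\, g_r\bigl(L_r-\rD_\X\Phi(r,k+w)\bigr)\big|_\W ,
$$
and by (ii-a) this tends to $0$ in norm on each level $m\ge1$.
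\end{proof}

\end{document}
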